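\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[2]{\medskip\noindent\underline{\textit{Step #1:}} \textit{#2}\par\smallskip}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

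\title{Calabi--Yau resolutions of quotients of abelian varieties\\ that are smooth in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a finite group $G$ acts on an abelian variety $A$, freely in codimension two, and that $A/G$ is resolved by a Calabi--Yau manifold. Gachet determined the isogeny type of $A$ and the stabilizers of the action by a long, computer-assisted argument. We give a short proof by hand. It also shows that $A$ has dimension $3$ and that the resolution is one of Oguiso's two threefolds, as Gachet conjectured.
\end{abstract}

\section{Introduction}

The Kummer construction produces a K3 surface by resolving a finite quotient of an abelian surface. Its analogues in higher dimension give many Calabi--Yau manifolds, nearly always from quotients that are singular in codimension $2$. We are concerned with the remaining case, where the group acts \emph{freely in codimension $2$}: no element other than the identity has a fixed locus of codimension at most $2$. Through the work of Shepherd-Barron--Wilson \cite{SBW} and Lu--Taji \cite{LT}, this case accounts for the Calabi--Yau $n$-folds carrying a nef and big divisor $D$ with $c_2\cdot D^{n-2}=0$.

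All varieties are complex, and $A$ always has positive dimension. As in \cite{Gac}, a smooth projective $n$-fold is called \emph{Calabi--Yau} if it is simply connected, its canonical bundle is trivial, and it has no non-zero holomorphic $i$-form for $0<i<n$. Put $\zeta_d=e^{2i\pi/d}$, $j=\zeta_3$, $u_7=\zeta_7+\zeta_7^2+\zeta_7^4=\frac{-1+\sqrt{-7}}{2}$ and $E_z=\C/(\Z+z\Z)$. There are two basic examples:
\begin{align*}
A_3&=E_j^3, & \gamma_3&=\diag(j,j,j),\\
A_7&=\C^3/\{(f(\zeta_7),f(\zeta_7^2),f(\zeta_7^4))\mid f\in\Z[x]\}\simeq E_{u_7}^3, & \gamma_7&=\diag(\zeta_7,\zeta_7^2,\zeta_7^4).
\end{align*}

\begin{theorem}[Oguiso \cite{Og}]\label{thm-oguiso}
For $p=3,7$, the quotient $A_p/\grp{\gamma_p}$ has a unique crepant resolution $X_p$, and $X_p$ is Calabi--Yau. No other Calabi--Yau threefold resolves the quotient of an abelian threefold by a finite group acting freely in codimension $2$.
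\end{theorem}

Threefolds that are not simply connected are treated in \cite{OS,GK}. In arbitrary dimension, the main theorem of Gachet's paper is the following. (We use the numbering of the arXiv version of \cite{Gac}.)

\begin{theorem}[Gachet {\cite[Theorems 1.3 and 1.7]{Gac}}]\label{thm-gachet}
Consider an action of a finite group $G$ on an abelian $n$-fold $A$ which is free in codimension $2$, and assume that some resolution of $A/G$ is Calabi--Yau. Then the following statements hold, with $(p,E)=(3,E_j)$ or with $(p,E)=(7,E_{u_7})$.
\begin{enumerate}
\item The variety $A$ is isogenous to $E^n$, and the elements of $G$ with a fixed point generate $G$.
\item The pointwise stabilizer of any translated abelian subvariety of $A$ is isomorphic to $(\Z/p\Z)^k$ for some $k\geq0$.
\item This stabilizer has $k$ generators whose matrices are similar to $\id_{n-3}\oplus\gamma_p$, and whose eigenspaces for the eigenvalues different from $1$ are in direct sum.
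\end{enumerate}
\end{theorem}

The proof in \cite{Gac}, which is the only one we know of, fills most of a $68$-page article. It determines the possible stabilizers in codimension up to $6$, with the help of several searches through the \texttt{GAP} library of small groups. Gachet then excludes $n=4$ by a further argument, and conjectures that $n\geq5$ is impossible too. Our proof of Theorem~\ref{thm-gachet} uses no computer and no list of finite groups, and it settles the conjecture along the way.

\begin{theorem}\label{thm-cy}
Under the hypotheses of Theorem~\ref{thm-gachet}, let $T\subset G$ be the subgroup of translations. Then $n=3$, and the pair $(A/T,G/T)$ is isomorphic to $(A_3,\grp{\gamma_3})$ or to $(A_7,\grp{\gamma_7})$. Hence the resolution is $X_3$ or $X_7$.
\end{theorem}

The same method describes all resolutions with vanishing first Chern class. The next statement contains the two other principal results of \cite{Gac}, Theorems 1.4 and 1.5 there.

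\begin{theorem}\label{thm-product}
Let a finite group $G$ act on an abelian variety $A$, freely in codimension $2$, and let $X$ be a projective resolution of $A/G$ with $c_1(X)=0$. Then $X$ has a finite \'etale Galois cover $B\times X_3^a\times X_7^b$, with $B$ an abelian variety or a point. If the action is not free, then $a+b\geq1$ and some element of $G$ has a fixed locus of codimension $3$.
\end{theorem}

By a criterion of Yamagishi \cite{Yam}, a crepant resolution can only exist if every stabilizer is generated by \emph{junior} elements (Definition~\ref{def-junior}). This is the only local information we use. All three theorems are deduced from the following statement about group actions.

\begin{theorem}\label{thm-main}
Let a finite group $G$ without non-trivial translations act on an abelian $n$-fold, freely in codimension $2$. Assume that the stabilizer of each point is generated by junior elements. Then the matrix of every junior element is similar to $\id_{n-3}\oplus\gamma_3$ or to $\id_{n-3}\oplus\gamma_7$. If $g,h$ are junior, then either $\grp g=\grp h$, or the images of $g-1$ and $h-1$ in the tangent space are orthogonal for every $G$-invariant Hermitian inner product.
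\end{theorem}

Section~\ref{sec-admissible} shows that the hypotheses of Theorem~\ref{thm-main} pass to abelian subvarieties, which allows an induction on the dimension. Section~\ref{sec-junior} collects the little we need to know about a single junior element, and Section~\ref{sec-two} studies pairs of them. Section~\ref{sec-five} treats dimension at most $5$, and Section~\ref{sec-six} treats dimension $6$ and proves Theorem~\ref{thm-main}. The other theorems follow in Sections~\ref{sec-cy} and~\ref{sec-product}.

Three arguments account for most of the simplification. In dimension $4$, we exclude the unwanted junior elements without first determining the stabilizers: conjugacy of Sylow subgroups is enough. In dimension $6$, counting junior elements modulo $2$ gives at least $64$ of them, while counting modulo $\sqrt{-3}$ gives at most $56$. This removes the last junior element of order $6$ and the non-commuting pairs of order $3$ at the same time. Finally, two junior elements that together move a subspace of dimension $4$ or $5$ generate an element whose fixed locus is non-empty and has that codimension. This applies even when they have no common fixed point, and it is what gives the conjecture.

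Several ideas are taken from \cite{Gac}: the use of Yamagishi's criterion, the passage to an abelian subvariety transverse to a fixed locus, the comparison between the fixed points of a junior element and those of a power of it \cite[\S5.1]{Gac}, the count of $2$-torsion points \cite[\S8]{Gac}, and the use of Burnside's transfer theorem and of averages of traces. Proposition~\ref{prop-junior} is a weak form of the list of twelve types in \cite[\S3]{Gac}; rationality was used earlier to restrict such eigenvalues by Koll\'ar and Larsen \cite{KL}. The final identification of $A$ through its cyclotomic module structure is Oguiso's. No result of \cite{Gac} is assumed below. From Theorem~\ref{thm-oguiso} we only use the existence and uniqueness of the crepant resolutions $X_p$, and these play no role in the proof of Theorem~\ref{thm-gachet}.

\section{Crepant resolutions and admissible pairs}\label{sec-admissible}

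Let $A=V/\Lambda$ have dimension $n$, let $\Lambda_\Q\subset V$ be the $\Q$-span of $\Lambda$, and let $G$ be a finite group of automorphisms of the variety $A$. We write $G_a$ for the stabilizer of $a\in A$. Dividing $A$ and $G$ by the translations in $G$ changes neither the quotient $A/G$, nor the stabilizers, nor their matrices. We therefore assume, until Section~\ref{sec-cy}, that $G$ contains no non-trivial translation. An element of $G$ is then determined by its matrix, that is, by its linear part in $\mathrm{GL}(V)$, and we use the same letter for both. Fix a $G$-invariant Hermitian inner product on $V$.

\begin{definition}\label{def-junior}
The \emph{support} of $g\in G$ is $V_g=(g-1)V=\ker(g-1)^\perp$, and its \emph{rank} is $\dim V_g$. The eigenvalues of $g$ on $V_g$ are of the form $e^{2i\pi x}$ with $0<x<1$. These numbers $x$, counted with multiplicity, are the \emph{angles} of $g$. We call $g$ \emph{elliptic} if it fixes a point of $A$, and \emph{junior} if it is elliptic and its angles add up to $1$.

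The pair $(A,G)$ is \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm-main}: non-trivial elliptic elements have rank at least $3$, and each $G_a$ is generated by junior elements.
\end{definition}

In an admissible pair, elliptic elements have determinant $1$, so an elliptic involution has even rank. Note also that an element $g$ of rank $n$ is always elliptic, with exactly $|\det(1-g)|^2$ fixed points. If all its eigenvalues have order $d$, this number is $\Phi_d(1)^{2n/\phi(d)}$, where $\Phi_d$ is the $d$-th cyclotomic polynomial and $\phi(d)$ is its degree.

\subsection{Yamagishi's criterion}

\begin{proposition}\label{prop-yam}
If $G$ acts freely in codimension $2$ and $A/G$ has a projective resolution $\pi\colon X\to A/G$ with $c_1(X)=0$, then $(A,G)$ is admissible.
\end{proposition}

This is a local analytic form of \cite[Theorem 1.1]{Yam}, which builds on \cite{IR}. We recall the argument. It relies on \cite[Theorem 7.8]{Kol}: a resolution of a normal analytic space with quotient singularities induces an isomorphism of fundamental groups.

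\begin{proof}
The divisor $K_X-\pi^*K_{A/G}$ is exceptional and numerically trivial, so $\pi$ is crepant by the negativity lemma. Let $H=G_a$, let $\Delta$ be a small ball centered at $a$, and let $Y=\pi^{-1}(\Delta/H)$. Since $\Delta/H$ is contractible, $Y$ is simply connected. Put $dz=dz_1\wedge\dots\wedge dz_n$. Then $dz^{\otimes|H|}$ defines a nowhere vanishing pluricanonical form on $Y$, and this form has an $|H|$-th root on $Y$. Hence $dz$ is the pullback of a nowhere vanishing form on $Y$, and $H\subset\mathrm{SL}(V)$.

Let $Y'$ be the normalization of the main component of $Y\times_{\Delta/H}\Delta$, so that $Y=Y'/H$. Suppose that $Y'\to Y$ has ramification index $e>1$ along a prime divisor $F$. Then $dz$ vanishes to order $e-1$ along $F$. Near a general point of $F$, a generator $g$ of the inertia group multiplies a local equation of $F$ by $\zeta_e$ and fixes the other local coordinates. Choose the linear coordinates $z_i$ so that $g^*z_i=\zeta_e^{a_i}z_i$, with $0\leq a_i<e$. Then $z_i$ vanishes to order at least $a_i$ along $F$, whence $e-1\geq\sum a_i-1$. As $g\neq1$ and $\det g=1$, we get $\sum a_i=e$, so $g$ is junior.

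Let $H_0$ be the normal subgroup of $H$ generated by its junior elements. We have shown that $Y'/H_0\to Y$ is unramified in codimension $1$. By purity it is \'etale, and so $H_0=H$.
\end{proof}

\subsection{Restriction to an abelian subvariety}

A complex subspace $U\subset V$ is \emph{rational} if $U\cap\Lambda$ spans it over $\R$. It then defines an abelian subvariety $A_U=U/(U\cap\Lambda)$. Supports are rational, and so are sums and intersections of rational subspaces. Let $G_U$ be the subgroup of those $g\in G$ such that $g(a)-a\in A_U$ for all $a\in A$. Its elements have support in $U$, so their matrices are the identity on $U^\perp$. Conversely, $G_U$ contains every elliptic element with support in $U$.

\begin{lemma}\label{lem-restrict}
If $(A,G)$ is admissible, then so is $(A_U,G_U)$. An element of $G_U$ whose support is all of $U$ is elliptic.
\end{lemma}

\begin{proof}
Restriction to $A_U$ preserves ranks and angles. In particular, $G_U$ acts on $A_U$ faithfully, without translations, and freely in codimension $2$. The stabilizer of $b\in A_U$ in $G_U$ consists of the elements of $G_b$ whose matrix is the identity on $U^\perp$. It thus equals $G_{b+v}$ for a small general vector $v\in U^\perp$, and is generated by junior elements. Finally, an element with support $U$ has rank $\dim A_U$, so it fixes a point of $A_U$.
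\end{proof}

\section{Junior elements on an abelian variety}\label{sec-junior}

From here to the end of Section~\ref{sec-six}, the pair $(A,G)$ is admissible. We call a junior element \emph{standard} if it has rank $3$, and \emph{pure} if it has rank $4$ and its four non-trivial eigenvalues have the same order.

\begin{proposition}\label{prop-junior}
A junior element $g$ has rank $r\leq6$. Moreover:
\begin{enumerate}
\item If $r=3$, its angles are $\frac13(1,1,1)$ or $\frac17(1,2,4)$.
\item If $g$ is pure, its order $d$ and its angles are listed in Table~\ref{tab-pure}.
\item If $r=4$ and $g$ is not pure, or if $r=5$, then $g$ has even order.
\item If $r=6$, then $g$ acts on $V_g$ as the scalar $\zeta_6$.
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{|c|c|c||c|c|c|}
\hline
d & d\cdot\text{angles} & \tr(g|_{V_g}) & q & \Phi_d(1)^{8/\phi(d)} & \Phi_q(1)^{8/\phi(q)}\\
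\hline
4 & 1,1,1,1 & 4i & 2 & 16 & 256\\
8 & 1,1,3,3 & 2\sqrt{-2} & 4 & 4 & 16\\
12 & 1,1,5,5 & 2i & & & \\
15 & 1,2,4,8 & (1+\sqrt{-15})/2 & 5 & 1 & 25\\
16 & 1,3,5,7 & i\sqrt{4+2\sqrt2} & 8 & 2 & 4\\
20 & 1,3,7,9 & \sqrt{-5} & 5 & 1 & 25\\
24 & 1,5,7,11 & \sqrt{-6} & 8 & 1 & 4\\
\hline
\end{array}$
\caption{Pure elements. The last three columns are used in Lemma~\ref{lem-pure}.}
\label{tab-pure}
\end{table}

\begin{proof}
Let $x_1,\dots,x_r$ be the angles. The determinant of $1-g$ on the lattice $\Lambda\cap V_g$ is the positive integer $\prod(2\sin\pi x_i)^2$. Since $\log\sin$ is strictly concave,
\[
1\leq\prod_{i=1}^r2\sin\pi x_i\leq\Bigl(2\sin\frac\pi r\Bigr)^r .
\]
So $r\leq6$, and $r=6$ forces $x_i=\frac16$ for all $i$. Assume now that $r\leq5$.

The characteristic polynomial of $g$ on $\Lambda\cap V_g$ is a product of cyclotomic polynomials. Therefore, as $x$ runs through the angles of the eigenvalues of a given order $e$, the number $\min(x,1-x)$ takes each value $a/e$, with $1\leq a\leq e/2$ and $\gcd(a,e)=1$, equally often. Let $m(e)$ be the mean of these values. Then the mean of those angles is at least $m(e)$.

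Suppose that $g$ has odd order. As $\phi(e)\leq10$, the possibilities are
\[
e=3,\ 5,\ 7,\ 9,\ 11,\ 15,\qquad m(e)=\tfrac13,\ \tfrac3{10},\ \tfrac27,\ \tfrac7{27},\ \tfrac3{11},\ \tfrac7{30}.
\]
The mean of all the angles is $1/r$. Every $m(e)$ above exceeds $\frac15$, so $r\leq4$. All but $m(15)$ exceed $\frac14$. So if $r=4$, one eigenvalue has order $15$, hence all four do, and the angles can only be $\frac1{15}(1,2,4,8)$. This proves (3), and (2) for odd $d$.

Let $r=3$. The three non-trivial eigenvalues have the same order $d$, since no non-trivial power of $g$ has smaller rank. So $\phi(d)$ divides $6$, and $d$ is odd because an elliptic involution has even rank. For $d=3$ and $d=7$ we find the angles in (1). For $d=9$, no choice of one number in each of $\{1,8\}$, $\{2,7\}$, $\{4,5\}$ has sum $9$.

Finally, let $g$ be pure of even order $d$, so that $\phi(d)$ divides $8$. If $4$ divides $d$, the symmetry $a\mapsto d/2-a$ gives $m(d)=\frac14$. All angles are then less than $\frac12$, and we obtain the even rows of the table. Otherwise $d\in\{2,6,10,30\}$. The values $2$ and $30$ are excluded by $m(d)>\frac14$. For $d=6$ the angles add up to $\frac46$ or to at least $\frac86$, and for $d=10$ to $\frac8{10}$ or to at least $\frac{12}{10}$.
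\end{proof}

We say that a rational subspace $U$ \emph{has multiplication by} an imaginary quadratic field $K\subset\C$ if $U\cap\Lambda_\Q$ is stable under the scalars in $K$. In that case $U=(U\cap\Lambda_\Q)\otimes_K\C$. So $G_U$ acts on $U$ by matrices with entries in $K$, the rational subspaces of $U$ are those defined over $K$, and $A_U$ is isogenous to a power of an elliptic curve with complex multiplication by $K$.

Let $g$ be standard, of order $p$. Its non-trivial powers have trace in $\Q(\sqrt{-p})\setminus\R$. The space $V_g$ has multiplication by $\Q(\sqrt{-p})$, because on this space $g=j$ if $p=3$, and $g+g^2+g^4=u_7$ if $p=7$. If $p=3$, then $g=1+(j-1)P_g$, where $P_g$ is the orthogonal projection onto $V_g$. If $p=7$, then $V_g\cap\Lambda_\Q$ is a line over the field $\Q[g|_{V_g}]\simeq\Q(\zeta_7)$, which gives the following.

\begin{lemma}\label{lem-seven}
Let $g$ be standard of order $7$. The only $g$-stable rational subspaces of $V_g$ are $0$ and $V_g$. An element of $G$ commuting with $g$ acts on $V_g$ as $\pm g^m$ for some $m$.\qed
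\end{lemma}

\begin{lemma}\label{lem-torsion}
Suppose that $G$ has an element with matrix $-1$. Then a standard element fixes at most $4^{n-3}$ of the $4^n$ fixed points of $-1$.
\end{lemma}

\begin{proof}
Two points fixed by both $-1$ and a standard element $g$ differ by a $g$-invariant vector of $A[2]\simeq\Lambda/2\Lambda$. Since $g$ has odd order, the space of such vectors has dimension $\operatorname{rk}\Lambda^g=2(n-3)$.
\end{proof}

\section{The group generated by two standard elements}\label{sec-two}

In this section, $g$ and $h$ are standard, $U=V_g+V_h$, and $H=\grp{g,h}$. The group $H$ lies in $G_U$. It acts faithfully on $U$, with determinant $1$ and with no non-zero invariant vector.

\begin{lemma}\label{lem-basic}
\leavevmode
\begin{enumerate}
\item If $g$ and $h$ have different orders, then $V_g\perp V_h$.
\item If both have order $p$, then $U$ has multiplication by $\Q(\sqrt{-p})$, and every standard element with support in $U$ has order $p$.
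\item If $V_g\cap V_h=0$, then $g$ and $h$ have a common fixed point. If moreover they commute, then $V_g\perp V_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $g-1$ induces a homomorphism $A_{V_h}\to A_{V_g}$. It vanishes because $E_j$ and $E_{u_7}$ are not isogenous. Thus $V_h\subset\ker(g-1)=V_g^\perp$.

(2) The first claim holds for $V_g$ and $V_h$, hence for their sum. The second follows by taking traces.

(3) Lift $g$ and $h$ to affine maps of $V$ with fixed points. Their fixed loci have directions $V_g^\perp$ and $V_h^\perp$, which span $V$, so they meet. If $g$ and $h$ commute, then $(g-1)V_h\subset V_g\cap V_h=0$.
\end{proof}

The main result of this section involves only the matrices of $g$ and $h$.

\begin{proposition}\label{prop-two}
Assume that $g$ and $h$ have the same order $p$.
\begin{enumerate}
\item If $\dim U$ is $4$ or $5$, then some element of $H$ has support $U$.
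\item If $p=3$ and $|H|$ is odd, then $H$ is abelian.
\item If $p=7$, and no non-trivial element of $H$ of order prime to $7$ has the eigenvalue $1$ on $U$, then $H$ is abelian.
\end{enumerate}
\end{proposition}

Besides Sylow's theorems, we use three textbook facts on finite groups. The degree of an irreducible complex representation divides the order of the group. A group of prime power order acting freely on the non-zero vectors of a non-zero complex representation is cyclic or generalized quaternion (see \cite[5.3.6]{Rob}). A Sylow subgroup that is central in its normalizer has a normal complement (Burnside's theorem, \cite[10.1.8]{Rob}).

\subsection{Elements of order 3}

\begin{lemma}\label{lem-product}
If $g$ and $h$ have order $3$, then $V_{gh}=U$.
\end{lemma}

\begin{proof}
If $ghv=v$, then $hv=g^{-1}v$. The imaginary parts of $\langle hv,v\rangle$ and $\langle g^{-1}v,v\rangle$ are $\frac{\sqrt3}2\|P_hv\|^2$ and $-\frac{\sqrt3}2\|P_gv\|^2$. Both must vanish, so $v\in U^\perp$.
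\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-two} for $p=3$]
Item (1) follows from Lemma~\ref{lem-product}. For (2), we use the classical fact that two orthogonal projections split into blocks of size at most $2$ (see \cite{Hal}). Indeed, let $W\subset U$ be an irreducible subrepresentation. If $P_gW=0$, then $W$ is a line. Otherwise, take an eigenvector $v\in P_gW$ of $P_gP_h$. The span of $v$ and $P_hv$ is stable under $P_g$ and $P_h$, so it equals $W$. As $\dim W$ divides the odd number $|H|$, the space $W$ is again a line. Hence $H$ is abelian.
\end{proof}

\subsection{Elements of order 7}

Put $K=\Q(\sqrt{-7})$ and $m=\dim U$. We regard $H$ as a subgroup of $\mathrm{SL}(U)$.

\begin{proof}[Proof of Proposition~\ref{prop-two}\,(1) for $p=7$]
On a non-zero subrepresentation of $U$ defined over $K$, one of $g,h$ acts non-trivially. By Lemma~\ref{lem-seven}, this subrepresentation contains $V_g$ or $V_h$. Since $m<6$, it follows from complete reducibility that $U$ is irreducible over $K$. So if $\Hom_H(U,\bigwedge^iU)\neq0$, then $U$ embeds in $\bigwedge^iU$.

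This cannot happen for even $i$. For $i=0$ and $i=4$, the representation $\bigwedge^iU$ is a line or is dual to $U$, and $U$ is not self-dual because $\tr g$ is not real. For $i=2$, the $g$-invariant subspace of $\bigwedge^2U$ has dimension $\binom{m-3}2$, which is less than the dimension $m-3$ of that of $U$. Therefore
\[
\frac1{|H|}\sum_{k\in H}\det(1-k)\,\overline{\tr k}=\sum_{i=0}^m(-1)^i\dim\Hom_H\bigl(U,{\textstyle\bigwedge^i}U\bigr)\leq-1,
\]
and some $k\in H$ satisfies $\det(1-k)\neq0$ on $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-two}\,(3)]
Let $S$ be a Sylow $7$-subgroup of $H$ containing $g$. It is abelian, since $m<7$. As $H$ is generated by elements of order $7$, it suffices to show that $S$ is normal.

Let $k\in H$ have order $e$ prime to $7$. By hypothesis, all eigenvalues of $k$ have order $e$. Since $\Phi_e$ is irreducible over $K$,
\begin{equation}\label{eq-phi}
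\phi(e)\text{ divides the dimension of every $k$-stable rational subspace of }U.
\end{equation}
So the primes other than $7$ that divide $|H|$ are among $2,3,5$. The corresponding Sylow subgroups are cyclic or generalized quaternion, and thus have no automorphism of order $7$.

Suppose first that $S$ is central in its normalizer $N_H(S)$, and let $N$ be a normal complement to $S$. For each prime $\ell$, the number of Sylow $\ell$-subgroups of $N$ is prime to $7$. So $S$ normalizes one of them, and therefore centralizes it. Hence $S$ centralizes $N$, and is normal in $H$.

Otherwise, some $k\in N_H(S)$ of order prime to $7$ does not centralize $S$. By \eqref{eq-phi}, an element of order prime to $7$ that preserves $V_g$ is $\pm1$. So $kV_g\neq V_g$. The spaces $V_g$ and $kV_g$ are $S$-stable, so Lemma~\ref{lem-seven} gives
\[
(g-1)kV_g\subset V_g\cap kV_g=0 .
\]
Thus $m=6$ and $kV_g=U\cap V_g^\perp$. The same holds for $k^{-1}$, so $k^2$ preserves $V_g$. It follows that $k$ has order $4$, the only possible involution being $-1$. By \eqref{eq-phi} with $m=6$, the group $H$ has no element of order $5$, $8$ or $27$, so $[H:S]$ divides $8\cdot9$. The number $[H:N_H(S)]$ of Sylow $7$-subgroups therefore divides $18$. Being congruent to $1$ modulo $7$, it equals $1$.
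\end{proof}

\section{Stabilizers in dimension at most 5}\label{sec-five}

In this section, we prove the following result.

\begin{proposition}\label{prop-five}
If $n\leq5$, then every non-trivial stabilizer $G_a$ is generated by one standard element.
\end{proposition}

Applying it to the support of an element, by means of Lemma~\ref{lem-restrict}, gives a statement valid in any dimension.

\begin{corollary}\label{cor-five}
A non-trivial elliptic element of rank at most $5$ is a power of a standard element. In particular, it has rank $3$ and odd order.
\end{corollary}

\subsection{Ruling out pure elements}

\begin{lemma}\label{lem-pure}
If $n=4$, then $G$ contains no pure element.
\end{lemma}

\begin{proof}
Suppose that $g$ is pure, of order $d$. By Table~\ref{tab-pure}, its set of eigenvalues $\Sigma$ contains exactly one of each pair of conjugate primitive $d$-th roots of unity.

\step{1}{The trace of every element of $G$ lies in $\Q(\tr g)$.}

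This is the usual argument with the reflex field of a CM type \cite{Shi}. Let $\tau\in\mathrm{Aut}(\C)$ fix $\tr g$. We claim that $\tau\Sigma=\Sigma$. If $d\neq15$, then $\Sigma$ lies in the upper half-plane, and any other choice of one root in each pair has a sum with smaller imaginary part. If $d=15$, then $\{1,2,4,8\}$ is a subgroup of index $2$ of $(\Z/15\Z)^\times$, so $\tau\Sigma$ is $\Sigma$ or $\overline\Sigma$, and $\tr g$ is not real. This proves the claim.

In $\Lambda\otimes\C=V\oplus\overline V$, the summand $V$ is the sum of the eigenspaces of $g$ with eigenvalue in $\Sigma$. So the semilinear map $1\otimes\tau$ preserves $V$. It commutes with $G$, hence $\tau$ fixes the trace on $V$ of every element of $G$.

\step{2}{We may assume that $d\neq12$ and that every non-trivial stabilizer contains a pure element of order $d$.}

None of the fields $\Q(\tr g)$ given by the table contains $\sqrt{-3}$ or $\sqrt{-7}$; for $d=16$, the field is a quartic subfield of $\Q(\zeta_{16})$. So $G$ has no standard element. By Lemma~\ref{lem-restrict}, it has no elliptic element of rank $3$ either. Thus every stabilizer acts freely on $V\setminus\{0\}$, and every junior element is pure. By Step 1, the traces of any two junior elements generate the same field. According to the table, either all junior elements have the same order, or all have order $4$ or $12$. The cube of a pure element of order $12$ is pure of order $4$, so in the second case we can take $d=4$.

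\step{3}{Conclusion.}

Let $q$ be the prime power given by the table, and let $\sigma=g^{d/q}$. Distinct entries of the second column remain distinct modulo $q$, so $\sigma$ and $g$ have the same eigenspaces. By the last two columns, $\sigma$ fixes a point $a$ that $g$ does not fix. Let $h\in G_a$ be pure of order $d$.

The cyclic subgroups of order $q$ of $G_a$ are all conjugate. Indeed, a Sylow subgroup of $G_a$ is cyclic or generalized quaternion, so it has at most one cyclic subgroup of order $q$, unless it is generalized quaternion and $q=4$. But if $q=4$, then $h$ has order $8$ and non-real trace. It is not conjugate to its inverse, so it lies in no generalized quaternion group.

After conjugating $h$ in $G_a$, we thus have $\grp{h^{d/q}}=\grp\sigma$. Then $h$, $\sigma$ and $g$ have the same eigenspaces, so $h\in\C[g]$ as an endomorphism of $V$. The algebras $\R[g]\subset\C[g]$ both have real dimension $\phi(d)$, so they are equal. As $h$ preserves $\Lambda$, we obtain $h\in\Q[g]\simeq\Q(\zeta_d)$. The multiplicative group of a field has at most one subgroup of order $d$. Hence $\grp g=\grp h$ fixes $a$, a contradiction.
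\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop-five}]
We use induction on $n$. For $n\leq2$, all stabilizers are trivial. Let $3\leq n\leq5$. The induction hypothesis and Lemma~\ref{lem-restrict} give:
\begin{equation}\label{eq-ind}
\begin{minipage}{0.8\textwidth}
a non-trivial elliptic element with the eigenvalue $1$ is a power of a standard element.
\end{minipage}
\end{equation}
Two subspaces of $V$ of dimension $3$ meet non-trivially. So by Lemma~\ref{lem-basic}\,(1), all standard elements of $G$ have the same order $p$. Since stabilizers are generated by junior elements, the two steps below prove the proposition.

\step{1}{Two standard elements $g,h$ with a common fixed point generate the same group.}

If $p=3$, the elliptic element $gh^{-1}$ is the identity on $V_g\cap V_h\neq0$, and its trace $n-9+3\tr(P_gP_h)$ is real. By \eqref{eq-ind}, it is trivial. If $p=7$, then \eqref{eq-ind} shows that Proposition~\ref{prop-two}\,(3) applies, so $g$ and $h$ commute. Lemma~\ref{lem-seven} gives first $V_g=V_h$, and then $\grp g=\grp h$.

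\step{2}{Every junior element is standard.}

By \eqref{eq-ind}, a non-standard junior element has rank $n\in\{4,5\}$. By Lemma~\ref{lem-pure} it is not pure, so it has even order by Proposition~\ref{prop-junior}. Suppose that one exists. By \eqref{eq-ind}, its power of order $2$ has matrix $-1$. This forces $n=4$.

Any non-standard junior element $g$ has eigenvalues of different orders, so some non-trivial power of $g$ has the eigenvalue $1$. By \eqref{eq-ind}, the group $\grp g$ contains a standard element $s$. In particular, every non-trivial stabilizer contains a standard element. By Lemma~\ref{lem-torsion}, a single standard element cannot fix all the fixed points of $-1$, so $G$ has a standard element $t\neq s$.

If $p=7$, then $g$ acts on $V_s$ as $\pm s^m$, without the eigenvalue $1$. Its three angles on $V_s$ then add up to $1$, $2$ or $\frac32$, which leaves no room for the fourth. So $p=3$, and $V_s\neq V_t$.

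By Lemma~\ref{lem-product}, the element $st$ has rank $4$, so it fixes a point $a$. Let $w\in G_a$ be standard. The plane $V_s\cap V_t$ contains a non-zero vector $v$ of $V_w$, and $stw(v)=j^3v=v$. By \eqref{eq-ind} and Step 1, we get $stw\in\grp w$. So $st\in\grp w$ has rank at most $3$, a contradiction.
\end{proof}

\section{Dimension 6 and the proof of Theorem \ref{thm-main}}\label{sec-six}

The results obtained so far leave only one unwanted configuration of two standard elements.

\begin{lemma}\label{lem-three}
Let $g,h$ be standard, and let $U=V_g+V_h$. Then one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\grp g=\grp h$;
\item $V_g\perp V_h$;
\item $g$ and $h$ have order $3$, $\dim U=6$, and some element of $\grp{g,h}$ acts on $U$ as $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-basic}\,(1), we may assume that $g$ and $h$ have the same order $p$. If $\dim U$ were $4$ or $5$, Proposition~\ref{prop-two}\,(1) and Lemma~\ref{lem-restrict} would give an elliptic element of that rank, contrary to Corollary~\ref{cor-five}.

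Let $\dim U=6$. By Lemma~\ref{lem-basic}\,(3), all elements of $H=\grp{g,h}$ are elliptic. Those with the eigenvalue $1$ on $U$ have order $1$ or $p$, by Corollary~\ref{cor-five} and Lemma~\ref{lem-basic}\,(2). If $p=3$ and $H$ contains an involution, we are thus in case (c). Otherwise $H$ is abelian by Proposition~\ref{prop-two}, and Lemma~\ref{lem-basic}\,(3) gives (b).

Let $\dim U=3$. If $p=3$, then $g=h$. If $p=7$, we replace $(A,G)$ by $(A_U,G_U)$ and prove that $G$ equals $S=\grp g$. The group $S$ has seven fixed points, each with stabilizer $S$ by Proposition~\ref{prop-five}. So $N_G(S)/S$ acts freely on seven points, and $N_G(S)$ has order $7$ or $49$. It is then abelian, so $N_G(S)=S$ by Lemma~\ref{lem-seven}. The conjugates of $S$ therefore contain $\frac67|G|$ non-trivial elements, whose traces have real part $-\frac12$. As $G$ has no invariant vector, the traces of all its elements add up to $0$. So the traces of the remaining $\frac17|G|$ elements have mean real part $3$. Each of these elements is thus the identity, and $|G|=7$.
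\end{proof}

\begin{lemma}\label{lem-count}
If $n=6$ and $V$ has multiplication by $\Q(\sqrt{-3})$, then no element of $G$ has matrix $-1$.
\end{lemma}

\begin{proof}
Suppose otherwise. By Corollary~\ref{cor-five} and Proposition~\ref{prop-junior}, a junior element is standard or has matrix $\zeta_6\,\id$. Traces lie in $\Q(\sqrt{-3})$, so the standard elements have order $3$. Let $\nu$ be their number.

Each of the $4^6$ fixed points of $-1$ is fixed by a junior element. The element $\zeta_6\,\id$, if it belongs to $G$, has just one fixed point. Lemma~\ref{lem-torsion} gives $4^6\leq1+4^3\nu$, so
\[
\nu\geq64 .
\]

The matrices of $G$ preserve $L=\Lambda+j\Lambda$, a free $\Z[j]$-module of rank $6$, and so they act on $L/\sqrt{-3}\,L\simeq\F_3^6$. The invariants of a standard element in $L$ form a direct summand of rank $3$. So this element fixes at least $3^3-1$ non-zero vectors of $\F_3^6$. Suppose that two distinct standard elements $g,h$ fix the same non-zero vector. Then $-1\notin\grp{g,h}$, and $\grp g\neq\grp h$ because $g^2$ is not junior. By Lemma~\ref{lem-three}, their supports are orthogonal. Each non-zero vector is therefore fixed by at most two standard elements. We get $(3^3-1)\nu\leq2(3^6-1)$, that is,
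\[
\nu\leq56 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $g$ be a non-standard junior element. By Corollary~\ref{cor-five} and Proposition~\ref{prop-junior}, it has rank $6$ and acts on $U=V_g$ as $\zeta_6$. Then $U$ has multiplication by $\Q(\sqrt{-3})$ and $g^3$ acts on $U$ as $-1$. This contradicts Lemma~\ref{lem-count} for the admissible pair $(A_U,G_U)$. So all junior elements are standard, and Proposition~\ref{prop-junior}\,(1) gives their matrices. In the same way, Lemma~\ref{lem-count} with $U=V_g+V_h$ excludes case (c) of Lemma~\ref{lem-three}.
\end{proof}

\section{Proof of Theorems \ref{thm-gachet} and \ref{thm-cy}}\label{sec-cy}

We allow $G$ to contain translations again, and denote their subgroup by $T$. Let $X\to A/G$ be a Calabi--Yau resolution, and let $G_0$ be the normal subgroup of $G$ generated by the elements with a fixed point. The group $G/G_0$ acts freely on $A/G_0$, so the cover $A/G_0\to A/G$ pulls back to a connected \'etale cover of $X$. As $X$ is simply connected, $G=G_0$.

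\begin{proof}[Proof of Theorem~\ref{thm-cy}]
We may assume that $T$ is trivial. By Proposition~\ref{prop-yam}, the pair $(A,G)$ is admissible, and $G=G_0$ is generated by junior elements. By Theorem~\ref{thm-main},
\[
G=\grp{g_1}\times\dots\times\grp{g_r},
\]
where the $g_i$ are standard and have pairwise orthogonal supports. We have $r\geq1$, since otherwise $\pi_1(X)=\pi_1(A)$.

The orthogonal projection $V\to V_{g_1}$ is $G$-equivariant, and $G$ acts on $V_{g_1}$ with determinant $1$. So $A$ has a non-zero $G$-invariant holomorphic $3$-form. Quotient singularities are rational, hence $H^3(X,\cO_X)=H^3(A,\cO_A)^G\neq0$. By Hodge symmetry, $X$ has a non-zero holomorphic $3$-form. Therefore $n=3$, and $G=\grp g$ for a standard element $g$, of order $p\in\{3,7\}$.

Take a fixed point of $g$ as the origin. Through $g$, the lattice $\Lambda$ is a torsion-free module over the principal ideal domain $\Z[\zeta_p]$, so it is free. If $p=3$, a basis of it identifies $(A,g)$ with $(A_3,\gamma_3)$. If $p=7$, then $\Lambda=\Z[g]v$ for some $v\in V$. Choose coordinates in which $g=\gamma_7$. The coordinates of $v$ are non-zero because $\Lambda$ spans $V$, so we may rescale them to get $v=(1,1,1)$. Then $(A,g)=(A_7,\gamma_7)$. In both cases $X$ is a crepant resolution of $A_p/\grp{\gamma_p}$, so it is $X_p$.
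\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gachet}]
We have shown that $G=G_0$ and that $A$ is isogenous to $A/T\simeq A_p\simeq E^3$. This is (1). A pointwise stabilizer contains no non-trivial translation, so it embeds in $G/T\simeq\grp{\gamma_p}$. It is thus trivial, or generated by one element of order $p$ with matrix similar to $\gamma_p$. This gives (2) and (3), with $k\leq1$.
\end{proof}

\section{Proof of Theorem \ref{thm-product}}\label{sec-product}

We may assume that $G$ contains no non-trivial translation, so that $(A,G)$ is admissible. Let $\grp{g_1},\dots,\grp{g_r}$ be the distinct subgroups generated by one junior element. If the action is not free, then $r\geq1$, and the fixed locus of $g_1$ has codimension $3$ by Theorem~\ref{thm-main}. The same theorem gives an orthogonal decomposition into rational subspaces
\[
V=U_0\oplus U_1\oplus\dots\oplus U_r,\qquad U_0=\bigcap_{i=1}^r\ker(g_i-1),\quad U_i=V_{g_i}\ \ (i\geq1).
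\]
An affine lift of $g_i$ with a fixed point only moves the coordinate in $U_i$. So the $g_i$ have a common fixed point, which we take as the origin.

\step{1}{An \'etale cover of $A/G$.}

The matrices of $G$ permute the $U_i$, so they preserve $\Lambda'=\bigoplus_i(\Lambda\cap U_i)$. Let $G'$ be the finite group of all lifts of elements of $G$ to $A'=V/\Lambda'=\prod_iA_{U_i}$, so that $A'/G'=A/G$. Let $N\subset G'$ be generated by the linear maps $g_1,\dots,g_r$.

Stabilizers in $G'$ map isomorphically onto stabilizers in $G$, so they are generated by maps $z\mapsto g_i^mz+\lambda$ with $\lambda\in\Lambda$. Such a map fixes a point of $A'$ only if $\lambda\in(U_i+\Lambda')\cap\Lambda=\Lambda'$. Hence $N$ is exactly the set of elements of $G'$ with a fixed point. It is thus normal, and $G'/N$ acts freely on
\[
Z=A'/N=A_{U_0}\times Z_1\times\dots\times Z_r,\qquad Z_i=A_{U_i}/\grp{g_i}.
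\]
As in Section~\ref{sec-cy}, we have $Z_i\simeq A_{p_i}/\grp{\gamma_{p_i}}$, where $p_i$ is the order of $g_i$. The variety $\widetilde X=X\times_{A/G}Z$ is an \'etale Galois cover of $X$ and a projective crepant resolution of $Z$.

\step{2}{The resolution $\widetilde X$ is the product $X'=A_{U_0}\times X_{p_1}\times\dots\times X_{p_r}$.}

Both are crepant resolutions of $Z$, so they are isomorphic in codimension $1$. As $Z$ is $\Q$-factorial, there is an exceptional divisor $D$ on $\widetilde X$ that is ample over $Z$. Its strict transform on $X'$ has the form $D'=\sum_i\mathrm{pr}_i^*D_i$, with $D_i$ exceptional on $X_{p_i}$. Over a general slice $Z_i\times\{\mathrm{pt}\}$ of $Z$, the variety $\widetilde X$ restricts to a crepant resolution of $Z_i$. By uniqueness this is $X_{p_i}$, and $D$ restricts to $D_i$ on it. So each $D_i$ is ample over $Z_i$, and $D'$ is ample over $Z$. Then $\widetilde X$ and $X'$ are the relative $\mathrm{Proj}$ of the same graded $\cO_Z$-algebra, and $\widetilde X\simeq X'$.\qed

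\end{document}
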